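\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\YY}{\mathbb Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\DY}{\mathcal DY}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cas}{Cas}

\begin{document}

\begin{center}
{\Large\bf Universal twists for deformed double Yangians\\[2mm]
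at arbitrary central charge}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every simple Lie algebra $\fg$ and every semisimple automorphism $\sigma$,
we solve the linear equation for the twist from the centrally extended double
Yangian to the deformed double Yangian, with no infinite product and no formal
parameter. The twist obeys a cocycle condition shifted by the central charge
and by $\fg^\sigma$. When $\fg^\sigma$ is abelian, we prove that the second
shift cannot be omitted.
\end{abstract}

\section{Introduction}

A Drinfeld twist $\cF$ replaces the universal $R$-matrix $\cR$ of a Hopf
algebra by $\cF_{21}\cR\cF_{12}^{-1}$. If $\cF$ is a shifted cocycle, the new
$R$-matrix solves a dynamical Yang--Baxter equation. Dynamical and elliptic
quantum groups arise in this way, from twists which can be computed by
iterating a linear equation \cite{Bab,ABRR,JKOS}.

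Arnaudon, Avan, Frappat, Ragoucy and Rossi \cite{AAFRR} applied this scheme to
the centrally extended double Yangian $\DY$ of $sl(2)$ \cite{KT,Kh}, in order
to obtain the deformed double Yangian $\DY_r$. Let $\tau_s$ be the shift of the
spectral parameter, let $\sigma=\Ad(-1)^{h/2}$, and let $\cC$ be $\cR$ without
its factor containing $d$ and $c$. Write $c_i$ for the central charge in the
$i$-th tensor factor. Their linear equation is
\begin{equation}\label{lin}
 \cF=(\phi_{r+c_1}^{-1}\ot\id)(\cF)\cdot\cC,\qquad \phi_s=\sigma\tau_s .
\end{equation}
They solve it by the ordered product of the factors
$(\phi_{r+c_1}^k\ot\id)(\cC^{-1})$, $k\ge1$, and deduce
\begin{equation}\label{old}
 \cF_{12}(r)\,\cF_{12,3}(r)=\cF_{23}(r+c_1)\,\cF_{1,23}(r),
\end{equation}
where $\cF_{12,3}=(\Delta\ot\id)\cF$ and $\cF_{1,23}=(\id\ot\Delta)\cF$. The
scheme was extended to $sl(N)$ in \cite{AAFR}. These universal statements are
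formal: the product diverges, and it is given a meaning there only in
evaluation representations, where $c=0$. To our knowledge, the existence of
the universal twist has not been proved, even for $sl(2)$.

We construct the twist and determine which cocycle condition it obeys. Let
$\fg$ be any complex simple Lie algebra, $\sigma$ any semisimple automorphism
of $\fg$, inner or outer, and $\fl=\fg^\sigma$. The algebra $\fl$ is nonzero
and reductive in $\fg$ \cite{BM}. We use the following conventions.
\begin{itemize}
\item If $\fl$ is abelian, as for $sl(N)$ in \cite{AAFRR,AAFR}, a number
 $s\in\CC$ is \emph{admissible} if $s\ne0$.
\item Otherwise $s$ is admissible if $s\notin\QQ$. In this case, outside
 Section~\ref{s:face}, all $\fl$-modules and $\DY$-modules are taken to be
 direct sums of finite-dimensional simple $\fl$-modules.
\end{itemize}
The $\DY$-modules of level $c\in\CC$ are defined in Section~\ref{s:double}. So
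is the completed tensor product $Y\hot Y^*$ of the Yangian and its dual, which
contains all the partial products of the factors above.

\begin{theorem}\label{main}
Let $N$ be an $\fl$-module, and let $V_1,V_2$ be $\DY$-modules of levels
$c_1,c_2$, with $r$ and $r+c_1$ admissible. There is an invertible $\fl$-linear
operator $\cF(r,N)$ on $N\ot V_1\ot V_2$, natural in the three modules and equal
to $1$ if $V_1$ or $V_2$ is trivial, with the following properties.
\begin{enumerate}
\item[(a)] If $r$, $r+c_1$ and $r+c_1+c_2$ are admissible, then
\begin{equation}\label{new}
 \cF_{12}(r,N)\,\cF_{12,3}(r,N)=\cF_{23}(r+c_1,N\ot V_1)\,\cF_{1,23}(r,N).
\end{equation}
\item[(b)] For the trivial module $N=\CC$, it solves \eqref{lin}.
\item[(c)] Let $\fl$ be abelian, and write $\cF(r,\lambda)$ when $N$ is the
 character $\lambda\in\fl^*$, so that the shift in \eqref{new} reads
 $(r+c_1,\lambda+h^{(1)})$. On each vector, $\cF(r,\lambda)$ is a polynomial in
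 $\lambda$, $r^{\pm1}$ and $(r+c_1)^{\pm1}$. For each value of $c_1$,
 $\cF(r,0)$ lies in $Y\hot Y^*$.
\end{enumerate}
\end{theorem}

Closed formulas are given in \eqref{jform} and \eqref{closed}. The theorem
yields a quasi-Hopf structure and a universal dynamical $R$-matrix. For $sl(2)$
we show that $\cF(r,0)$ evaluates to the Gamma function matrix of \cite{AAFRR},
up to a diagonal gauge factor.

Equation \eqref{new} contains a shift along $\fl$ which is absent from
\eqref{old}. No other choice of solution removes it, even in part.

\begin{theorem}\label{nogo}
Let $\fl$ be abelian, $r\ne0$, and let $\fl'\subset\fl$ be a subspace. Let
$\cF\in Y\hot Y^*$ commute with $\Delta(\fl')$ and satisfy
$(\id\ot\varepsilon)\cF=1$. Suppose that on modules of level zero $\cF$ solves
\eqref{lin}, and that $\cF_{12}\cF_{12,3}\cF_{1,23}^{-1}$ has its first leg in
$U(\fl')$. Then $\fl'=\fl$, and $\cF=G\,\cF(r,0)$ for some
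$G\in U(\fl)\hot Y^*$.

In particular, no normalised solution of \eqref{lin} in $Y\hot Y^*$ satisfies
\eqref{old}.
\end{theorem}

Thus the formal result of \cite{AAFRR} has to be amended in this completion,
and Theorem~\ref{main} makes the smallest possible amendment.
Theorem~\ref{nogo} concerns the double Yangian with integer modes. It says
nothing about the algebras with continuous modes of \cite{KLP}.

The proof has four steps.
\textit{i)} We replace \eqref{lin} by a stronger equation, the cyclic equation.
\textit{ii)} We read its solutions as coinvariant vectors in induced modules.
\textit{iii)} We prove that these modules are cofree as comodules, by a Casimir
argument and a dimension count.
\textit{iv)} We obtain the twist by composing the resulting intertwiners.

Step \textit{iv)} is the fusion construction of Etingof and Varchenko
\cite{EV}, in the form with non-abelian base of \cite{DM,EE}; see \cite{Ka} for
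a variant using Whittaker vectors. The cyclic equation is a universal form of
the quantum Knizhnik--Zamolodchikov equation \cite{FR,EF}. Our induced modules
are Yangian analogues of the irregular modules of \cite{FeR}, and the Casimir
argument goes back to \cite{KK}.

\section{Presentation of the double Yangian}

\subsection{The Yangian and its two filtrations}

Fix the invariant form on $\fg$ for which long roots have square length $2$,
and let $\Omega$ be its Casimir tensor. Write $\fg=\fl\oplus\fm$, where $\fm$
is the sum of the eigenspaces of $\sigma$ with eigenvalue different from $1$.
This sum is orthogonal, so $\Omega=\Omega_\fl+\Omega_\fm$.

The Yangian $Y$ \cite{Dr}, with $\hbar=1$, is generated by primitive elements
$x\in\fg$ and by elements $\hat x$ with
\[
 \Delta\hat x=\hat x\ot1+1\ot\hat x+\tfrac12[x\ot1,\Omega].
\]
We write $\Delta y=y_{(1)}\ot y_{(2)}$. The formulas $\partial x=0$,
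$\partial\hat x=x$ define a locally nilpotent derivation and coderivation, and
$\tau_s=e^{s\partial}$. The group $\mathrm{Aut}\,\fg$ acts on $Y$ by Hopf
automorphisms commuting with $\partial$. We use two known filtrations; see
\cite[\S2]{IR} for a comparison.

The \emph{loop filtration} has associated graded Hopf algebra $U(\fg[t])$, the
symbol of $\hat x$ being $xt$. The maps $\tau_s-\id$ and $\Delta-\Delta^\op$
lower it by one. On $\fg[t]$ they induce $s\,d/dt$ and the cobracket
\begin{equation}\label{cobr}
 \delta(xt^n)=\sum_{i+j=n-1}[x\ot1,\Omega]\;t^i\ot t^j .
\end{equation}

Let $x_n$ be the usual PBW generators, with symbols $xt^n$. Give $x_n$ the
\emph{degree} $n+1$, and let $Y_p$ be the span of the ordered monomials of
degree at most $p$. Then $(Y_p)$ is a Hopf algebra filtration with commutative
associated graded algebra. This is the specialisation at $\hbar=1$ of the PBW
theorem for the Drinfeld--Gavarini dual \cite[Theorem A.21]{FT}. That dual is
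defined in terms of the coproduct and counit, so $Y_p$ is stable under
$\mathrm{Aut}\,\fg$. Also $\partial Y_p\subset Y_{p-1}$, as one sees on the
generators.

We may assume that $x\mapsto x_n$ is linear and commutes with
$\mathrm{Aut}\,\fg$, with $x_0=x$ and $\varepsilon(x_n)=0$. Indeed, the elements
of $Y_{n+1}\cap\ker\varepsilon$ of loop degree at most $n$ map onto $\fg t^n$,
and this map has an equivariant section. Ordered monomials in the new generators
are linearly independent. Those of degree at most $p$ lie in $Y_p$, so by
counting they form a basis of $Y_p$. We form monomials from a basis of
eigenvectors of $\sigma$, placing the generators $x_0$, $x\in\fl$, last.

Let $\mathfrak p$ be the span of all the other generators. By the PBW theorem,
symmetrisation and multiplication identify $S(\mathfrak p)\ot U(\fl)$ with $Y$.
Projection onto $1\ot U(\fl)$ gives a map
\begin{equation}\label{pi}
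 \pi:Y\to U(\fl),\qquad \pi(1)=1,\qquad\varepsilon\pi=\varepsilon .
\end{equation}
It is right $U(\fl)$-linear and commutes with $\ad\fl$, so it is a
$U(\fl)$-bimodule map.

For a right $Y$-comodule $W$ we write $\rho(w)=w_{(0)}\ot w_{(1)}$. Let
$W^\co$ be the space of coinvariant vectors, those with $\rho(w)=w\ot1$, and
let $W_p=\rho^{-1}(W\ot Y_p)$. Since $Y_0=\CC$, coassociativity gives
\begin{equation}\label{conn}
 \rho(w)\in w\ot1+W_{p-1}\ot(\ker\varepsilon)\qquad(w\in W_p).
\end{equation}
In particular $W\ne0$ implies $W^\co\ne0$.

\subsection{The double Yangian $\DY$}\label{s:double}

Following Khoroshkin \cite{Kh}, $\DY$ is the quantum double of the Yangian
extended by a primitive element $d$ with $[d,y]=\partial y$. The central
element $c$ is dual to $d$. We describe this double by its modules, on which
the dual Yangian acts through a coaction of $Y$.

A \emph{$\DY$-module of level $c$} is a $Y$-module $V$ with a right
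$Y$-coaction $\rho$ and a locally nilpotent operator $d$, such that
$[d,y]=\partial y$, $\rho d=(d\ot1+1\ot\partial)\rho$, and
\begin{equation}\label{YD}
 \rho(yv)=y_{(2)}v_{(0)}\ot\tau_c(y_{(3)})\,v_{(1)}\,S^{-1}(y_{(1)}).
\end{equation}
The product $V_1\ot V_2$ is a module of level $c_1+c_2$ for the diagonal action
and the coaction
$v\ot w\mapsto v_{(0)}\ot w_{(0)}\ot\tau_{c_1}(w_{(1)})v_{(1)}$.
The canonical element acts by $\cC(v\ot w)=w_{(1)}v\ot w_{(0)}$. The
definitions give
\begin{equation}\label{Crel}
\begin{gathered}
 \cC\,\Delta(y)=(\tau_{c_2}\ot\id)(\Delta^\op y)\,\cC,\\
 \cC_{12,3}=\cC_{13}\cC_{23},\qquad
 \cC_{1,23}=(\tau_{c_2}\ot\id)(\cC)_{13}\,\cC_{12}.
\end{gathered}
\end{equation}
These are the quasitriangularity relations for $\cR=e^{-d\ot c}\cC$, and the
flip composed with $\cR$ is an isomorphism of modules. In the notation of
\cite{AAFRR}, our choice is $\alpha=0$, $\gamma=-1$.

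A \emph{universal} element is an operator on tensor products of modules which
is natural in each factor. The algebra $Y\hot Y^*$ consists of the elements
\[
 (k\ot\id)\cC:\quad v\ot w\mapsto k(w_{(1)})v\ot w_{(0)},
\]
where $k:Y\to Y$ is an arbitrary linear map. Its subalgebra $U(\fl)\hot Y^*$ is
given by the maps with values in $U(\fl)$.

Modules exist at every level. For a $\fg$-module $L$ with trivial coaction,
\eqref{YD} defines a coaction on $Y\ot_{U(\fg)}L$, and $d=\partial\ot1$. We
shall also use $\YY=Y\ot Y$, with $Y$ acting on the first factor,
$d=\partial\ot1+1\ot\partial$, and the coaction obtained by \eqref{YD} from the
regular coaction on $1\ot Y$. It is free over $Y$ and contains the regular
comodule.

\section{The linear equation}

\subsection{In representation}\label{s:rep}

We recall the formulas of \cite{AAFRR} for $sl(2)$, with $u=i\beta/\pi$ and
$r>0$. On $\CC^2\ot\CC^2$, with flip $P$, the $R$-matrix is
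\begin{equation}\label{Rrep}
 R(u)=\frac{\Gamma(\frac u2)\Gamma(\frac u2+1)}{\Gamma(\frac{u+1}2)^2}\;
 \frac{u+P}{u+1}.
\end{equation}
Let $\Gamma_1,\Gamma_2$ be Barnes' functions, and put
\[
 \rho_F(u)=\frac{\Gamma_2(u+r+1|2,r)^2}{\Gamma_2(u+r|2,r)\Gamma_2(u+r+2|2,r)},
 \qquad
 b(u)=\frac{\Gamma_1(u+r-1|2r)}{\Gamma_1(u+r+1|2r)} .
\]
The represented twist $F(u)$ acts by $\rho_F(u)$ on the vectors of nonzero
weight. It acts by $\rho_F(u)b(u)$ on the symmetric vector of weight zero, and
by $\rho_F(u)b(u+r)$ on the antisymmetric one. Then $F_{21}(-u)R(u)F(u)^{-1}$
is the $R$-matrix $R_{V6}(u)$ of $\DY_r^{V6}$, and $\Psi=F^{-1}$ satisfies
\begin{equation}\label{diff}
 (\sigma^{-1}\ot\id)\Psi(u-r)=R(u)\Psi(u).
\end{equation}
The Stirling series of $\Gamma_1$ and $\Gamma_2$ give an asymptotic expansion
\begin{equation}\label{asym}
 F(u)\sim\big(1+F_1u^{-1}+F_2u^{-2}+\cdots\big)\,u^{h\ot h/2r}
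 \qquad(u\to+\infty).
\end{equation}
The last factor is the remnant of the divergence. It cannot come from
$Y\hot Y^*$, whose elements evaluate to series in integer powers of $u$.

\subsection{The cyclic equation}

Return to general $\fg$ and $\sigma$. A $Y$-module $X$ with a right coaction
is \emph{of type $s$} if
\begin{equation}\label{type}
 \rho(ym)=y_{(2)}m_{(0)}\ot\phi_s(y_{(3)})\,m_{(1)}\,S(y_{(1)})\qquad(m\in X).
\end{equation}
Here $S$ replaces the $S^{-1}$ of \eqref{YD}, as for the anti-Yetter--Drinfeld
modules of \cite{HKRS}. For a comodule $W$, we give $X\ot W$ the coaction
\begin{equation}\label{XW}
 m\ot w\mapsto m_{(0)}\ot w_{(0)}\ot\phi_s(w_{(1)})\,m_{(1)} .
\end{equation}
If $V$ is a $\DY$-module of level $c$, then $X\ot V$ is of type $s+c$, because
$S^{-1}(y_{(2)})y_{(1)}=\varepsilon(y)$ and $\phi_s\tau_c=\phi_{s+c}$. The
second identity also gives $(X\ot V_1)\ot V_2=X\ot(V_1\ot V_2)$.

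For an $\fl$-module $N$, put
\begin{equation}\label{M}
 M_s(N)=Y\ot_{U(\fl)}N,\qquad
 \rho(y\nu)=y_{(2)}\nu\ot\phi_s(y_{(3)})S(y_{(1)})\quad(\nu\in N).
\end{equation}
The elements of $\fl$ are primitive and fixed by $\phi_s$. Hence $M_s(N)$ is a
well defined module of type $s$, and $X^\co$ is $\fl$-stable for every $X$ of
type $s$. By \eqref{type}, every $\fl$-linear map $N\to X^\co$ extends uniquely
to a morphism $M_s(N)\to X$, that is, a map of modules and of comodules.

Let $U(\fl)$ act on $Y\ot Y$ on the right through $\Delta$. The map
\[
 \Theta:M_s(N)\ot Y\to(Y\ot Y)\ot_{U(\fl)}N,\qquad
 y\nu\ot a\mapsto(y_{(2)}\ot ay_{(1)})\nu
\]
is bijective, with inverse $(y\ot a)\nu\mapsto y_{(2)}\nu\ot aS(y_{(1)})$.
Apply $\Theta$, then $\id\ot\phi_s^{-1}$, then the flip, to the coinvariance
condition. We find that $\sum y\nu\ot w\in M_s(N)\ot W$ is coinvariant if and
only if it solves the \emph{cyclic equation}
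\begin{equation}\label{cyc}
 \sum\big(\phi_s^{-1}(y_{(1)})\ot y_{(2)}\big)\nu\ot w
 =\sum\big(w_{(1)}y_{(2)}\ot y_{(1)}\big)\nu\ot w_{(0)} .
\end{equation}
To solve it, define $\pi_N:M_s(N)\to N$ by $\pi_N(y\nu)=\pi(y)\nu$, and set
\begin{equation}\label{Lambda}
\begin{gathered}
 \Lambda_{s,N}=(\pi_N\ot\id)\rho:\ M_s(N)\to N\ot Y,\\
 y\nu\mapsto\pi(y_{(2)})\nu\ot\phi_s(y_{(3)})S(y_{(1)}).
\end{gathered}
\end{equation}
This is a comodule map, for the coaction $\id\ot\Delta$ on $N\ot Y$.

\begin{proposition}\label{cofree}
If $s$ is admissible, $\Lambda_{s,N}$ is bijective.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Coinvariant vectors}

\begin{lemma}\label{sing}
If $s$ is admissible and $N$ is simple and finite-dimensional, then
$M_s(N)^\co=N$.
\end{lemma}

\begin{proof}
Let $m\ne0$ be coinvariant of loop degree $p$, with symbol
$\bar m\in U(\fg[t])\ot_{U(\fl)}N$. Put $\VV=U(\fl[t])\ot_{U(\fl)}N$. It is
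enough to show that $\bar m\in\VV$ and that $p=0$.

\emph{Reduction to $\fl$.} The vector $\bar m$ is coinvariant for the graded
coaction, which is \eqref{M} with $\sigma$ in place of $\phi_s$. So is every
vector of $\VV$, by cocommutativity. Subtract from $\bar m$ its component in
$\VV$ with respect to the PBW basis. Suppose that the remainder is nonzero, and
let $f\in S(\fg[t]/\fl)\ot N$ be its leading term for the number of factors.
Each monomial of $f$ has a factor in $\fm[t]$. On leading terms the coaction is
the substitution $a\mapsto a\ot1+1\ot(\sigma-1)a$. Since $\sigma-1$ is
invertible on $\fm$, coinvariance forces all derivatives of $f$ in the
variables of $\fm[t]$ to vanish. This is a contradiction, so $\bar m\in\VV$.

\emph{The next order.} By \eqref{cyc} with $W$ trivial, $m$ is killed by
$(\id\ot\phi_s)\Delta-\Delta^\op$. Let $P_\sigma$ be the projection onto
$\sigma$-invariants along the other eigenspaces. Then
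\[
 (\id\ot P_\sigma)B(m)=0,\qquad B=(\id\ot\tau_s)\Delta-\Delta^\op .
\]
The map $B$ lowers the loop degree by one. It is a difference of two algebra
maps, so its symbol $\bar B$ satisfies
\[
 \bar B(yy')=\bar B(y)\Delta(y')+\Delta(y)\bar B(y'),\qquad
 \bar B(A)=\delta(A)+s\,1\ot\tfrac{dA}{dt}\quad(A\in\fg[t]).
\]
Taking symbols commutes with $\ot_{U(\fl)}N$, since the graded modules involved
are free over $U(\fl)$. On $U(\fl[t])$, the terms coming from $\Omega_\fm$ have
exactly one factor from $\fm[t]$ in the second leg, and $P_\sigma$ kills them.
It fixes the other terms. Hence $\bar B_\fl(\bar m)=0$, where $\bar B_\fl$ is
defined on $U(\fl[t])$ by the same rules, using the cobracket $\delta_\fl$
given by \eqref{cobr} with $\Omega_\fl$.

Let $\beta=\Theta^{-1}\bar B_\fl:\VV\to\VV\ot U(\fl[t])$, where now
$\Theta(y\nu\ot b)=(1\ot b)\Delta(y)\nu$. For $a,b\in\fl[t]$ we have
$a\ot b=(1\ot b)\Delta(a)-1\ot ba$. If $A\in\fl[t]$ and
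$\delta_\fl(A)=\sum a\ot b$, this identity and the antisymmetry of $\delta_\fl$
give
\begin{equation}\label{rec}
\begin{split}
 \beta(Av)={}&(A\ot1+1\ot\ad A)\beta(v)+\sum av\ot b\\
 &+v\ot\Big(s\tfrac{dA}{dt}+\tfrac12\sum[a,b]\Big).
\end{split}
\end{equation}
As $\beta(N)=0$, the map $\beta$ takes values in $\VV\ot\fl[t]$. Choose dual
bases $e_i,e^i$ of $\fl$. Define operators $x[-k]$ on $\VV$, linear in
$x\in\fl$, by
\[
 \beta(v)=-\sum_{k\ge1}\sum_i e_i[-k]v\ot e^it^{k-1}.
\]
For $n\ge0$ let $x[n]$ be the action of $xt^n$. Then $x[-k]N=0$, and
\eqref{rec} reads
\[
 \big[x[n],x'[-k]\big]=[x,x'][n-k]
 +n\delta_{nk}\big(s(x,x')+\tfrac12\mathrm{tr}_\fl(\ad x\ad x')\big).
\]
These relations determine the operators $x[-k]$. Thus $\VV$ is the module
induced from $N$ for the affine algebra of $\fl$ with this cocycle, and all the
$x[-k]$ kill $\bar m$.

\emph{The Casimir argument.} Put $\Cas=\sum_ie_i[0]e^i[0]$. The Sugawara
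operator
\[
 Q=\Cas+2\sum_{k\ge1}\sum_ie_i[k]\,e^i[-k]
\]
satisfies $[Q,x[n]]=-2sn\,x[n]$, the trace term in the cocycle cancelling the
usual critical shift. If $\Cas_N$ is the value of $\Cas$ on $N$, we obtain
\begin{equation}\label{KK}
 \Cas\bar m=Q\bar m=(\Cas_N-2sp)\,\bar m .
\end{equation}
The centre of $\fl$ acts on $\VV$ by the same scalars as on $N$. The form is a
rational multiple of the Killing form on each simple ideal of $\fl$, and the
graded pieces of $\VV$ are finite-dimensional. So the eigenvalues of
$\Cas-\Cas_N$ on $\VV$ are rational, and they vanish if $\fl$ is abelian.
Since $s$ is admissible, \eqref{KK} gives $p=0$.
\end{proof}

\subsection{A dimension count}

Give the generators two further gradings:
\[
 \hgt x_n=n+1,\quad\hgt' x_n=n\quad(x\in\fl),\qquad
 \hgt x_n=\hgt'x_n=n+\tfrac12\quad(x\in\fm).
\]
Thus the height $\hgt$ of a monomial is its degree minus half the number of its
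$\fm$-factors. For $p\in\frac12\mathbb Z$, let $T_p$ be the span of all products
of generators of total height at most $p$. Let $E_p$ be the span of the ordered
monomials with $\hgt'\le p$ which contain no factor $x_0$, $x\in\fl$. Then
$E_p\ot N$ is a subspace of $M_s(N)$.

\begin{lemma}\label{count}
We have $\dim E_p=\dim T_p<\infty$. For all $s$ and $N$, the map
$\Lambda_{s,N}$ sends $E_p\ot N$ into $N\ot T_p$.
\end{lemma}

\begin{proof}
A commutator $[x_n,x'_k]$ lies in $Y_{n+k+1}$. It is therefore a combination of
monomials of smaller degree than $x_nx'_k$, and of no greater height. By
induction on the degree, the ordered monomials of height at most $p$ form a
basis of $T_p$. Replacing $x_n$ by $x_{n+1}$ for $x\in\fl$ matches this basis
with that of $E_p$.

If $x\in\fl$ and $x'\in\fm$, each monomial of $[x_n,x'_k]$ has an $\fm$-factor,
as one sees from its $\sigma$-eigenvalue. Together with the degree bound above
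and the Leibniz rule, this gives
\begin{equation}\label{central}
 [x_n,T_p]\subset T_{p+n}\qquad(x\in\fl).
\end{equation}

Let $Y$ act on $M_s(N)\ot Y$ by
\[
 y\cdot(m\ot z)=y_{(2)}m\ot\phi_s(y_{(3)})\,z\,S(y_{(1)}),
\]
so that $\rho(ym)=y\cdot\rho(m)$. It suffices to show that $y=x_n$ maps
$M_s(N)\ot T_p$ into $M_s(N)\ot T_{p+\hgt'y}$. Expand
\[
 y_{(2)}\ot\phi_s(y_{(3)})\ot S(y_{(1)})=\sum a\ot b\ot b'
\]
in ordered monomials, with scalar coefficients understood. Each term has total
degree at most $n+1$ and the same $\sigma$-eigenvalue as $x$. Let $z\in T_p$.
A term with $\deg b+\deg b'\le n$ gives $bzb'\in T_{p+n}$. In all the other
terms, $a=1$ and $\deg b+\deg b'=n+1$.

If $x\in\fm$, each such term has an $\fm$-factor, so $bzb'\in T_{p+n+1/2}$.

If $x\in\fl$, such a term cannot have exactly one $\fm$-factor, and those with
at least two give $bzb'\in T_{p+n}$. Write $\sum'$ for the sum of those with
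none. By \eqref{central},
\[
 {\sum}'bzb'\equiv z\,{\sum}'bb'\pmod{T_{p+n}} .
\]
Now $\tau_s-\id$ lowers the degree, and $\sigma$ acts diagonally on monomials,
fixing those without $\fm$-factors. So $\sum'b\ot b'$ is also the corresponding
part of $y_{(2)}\ot S(y_{(1)})$. Modulo $T_n$, which contains $Y_n$, we get
\[
 {\sum}'bb'\equiv y_{(2)}S(y_{(1)})\equiv S(y_{(1)})y_{(2)}=0,
\]
where the second step uses the commutativity of the associated graded algebra.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cofree}]
First let $N$ be simple and finite-dimensional. The kernel of $\Lambda_{s,N}$
is a subcomodule meeting $N$ trivially. It vanishes by Lemma~\ref{sing} and
\eqref{conn}. Lemma~\ref{count} then gives surjectivity. Taking direct sums
settles the non-abelian case.

Let $\fl$ be abelian, and put $\Lambda_s=\Lambda_{s,U(\fl)}:Y\to U(\fl)\ot Y$.
This map is right $U(\fl)$-linear. Its restriction
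$E_p\ot U(\fl)\to U(\fl)\ot T_p$ is a square matrix of polynomials in
$(s,\lambda)\in\CC\times\fl^*$. By the first case, the determinant has no zero
with $s\ne0$. It is therefore a nonzero constant times a power of $s$. Hence
$\Lambda_s$ is invertible, and the entries of its inverse are polynomials in
$\lambda$ and $s^{\pm1}$. Applying $\ot_{U(\fl)}N$ gives the result for all $N$.
\end{proof}

\subsection{Solution of the cyclic equation}

Let $s$ be admissible and $W$ a comodule. Identify $M_s(N)\ot W$ with
$N\ot Y\ot W$ by $\Lambda_{s,N}$. The bijection
$a\ot w\mapsto\phi_s(w_{(1)})a\ot w_{(0)}$ of $Y\ot W$ turns the coaction
\eqref{XW} into the regular coaction on the factor $Y$, whose coinvariants are
$N\ot1\ot W$. Also $\pi_N=(\id\ot\varepsilon)\Lambda_{s,N}$. It follows that
\[
 \pi_N\ot\id:\ (M_s(N)\ot W)^\co\to N\ot W
\]
is bijective, with inverse
\begin{equation}\label{xi}
 \xi^s_{N,W}(\nu\ot w)=\Lambda_{s,N}^{-1}\big(\nu\ot\phi_sS(w_{(1)})\big)\ot w_{(0)} .
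\end{equation}
This map is natural in $N$ and $W$. If $W$ is a $\DY$-module of level $c$, it
is $\fl$-linear, because $\pi_N$ is. It then extends to a morphism
\[
 I^s_{N,W}:\ M_{s+c}(N\ot W)\to M_s(N)\ot W .
\]

\section{The universal form of the twist}

We now prove Theorem~\ref{main}. Tensor signs are omitted in subscripts.

\subsection{Definition}

A morphism preserves coinvariants. So there is a unique operator $J(r,N)$ on
$N\ot V_1\ot V_2$ such that
\begin{equation}\label{defJ}
 (I^r_{N,V_1}\ot\id)\,\xi^{r+c_1}_{NV_1,V_2}=\xi^r_{N,V_1V_2}\,J(r,N).
\end{equation}
It is natural and $\fl$-linear, and it equals $1$ if $V_1$ or $V_2$ is trivial.
By \eqref{xi},
\begin{equation}\label{jform}
\begin{gathered}
 J(r,N)(\nu\ot v\ot w)=j(w_{(1)})(\nu\ot v)\ot w_{(0)},\\
 j(y)(\nu\ot v)=(\pi_N\ot\id)\,I^r_{N,V_1}\,
 \Lambda^{-1}_{r+c_1,NV_1}\big(\nu\ot v\ot\phi_{r+c_1}S(y)\big).
\end{gathered}
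\end{equation}
Since $j(1)=1$, \eqref{conn} shows that $J(r,N)-1$ is locally nilpotent. We
define
\[
 \cF(r,N)=J(r,N)^{-1}.
\]

\subsection{The shifted cocycle condition}

Extending \eqref{defJ} by $Y$-linearity gives
\begin{equation}\label{defJ2}
 (I^r_{N,V_1}\ot\id)\,I^{r+c_1}_{NV_1,V_2}
 =I^r_{N,V_1V_2}\;M_{r+c_1+c_2}\big(J(r,N)\big).
\end{equation}
We compute in two ways the map
\[
 (I^r_{N,V_1}\ot\id\ot\id)\,(I^{r+c_1}_{NV_1,V_2}\ot\id)\,
 \xi^{r+c_1+c_2}_{NV_1V_2,V_3}.
\]
Apply \eqref{defJ2} to the first two factors, then the naturality of $\xi$,
then \eqref{defJ}. The result is
\[
 \xi^r_{N,V_1V_2V_3}\;J_{12,3}(r,N)\,J_{12}(r,N).
\]
Instead apply \eqref{defJ} to the last two factors, and then once more. The
result is
\[
 \xi^r_{N,V_1V_2V_3}\;J_{1,23}(r,N)\,J_{23}(r+c_1,N\ot V_1).
\]
As $\xi$ is injective, the two products of operators $J$ agree. Taking inverses
proves (a).

\subsection{The linear equation}

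Take $N=\CC$ and $s=r+c_1$. By \eqref{pi}, $\pi_\CC$ is the counit, which is
$Y$-linear. So $(\pi_\CC\ot\id)I^r_{\CC,V_1}:M_s(V_1)\to V_1$ is $Y$-linear and
is the identity on $V_1$. It is therefore the action map. If
$\xi^s_{V_1,V_2}(v\ot w)=\sum(y\ot v')\ot w'$, we get
\[
 J(r,\CC)(v\ot w)=\sum yv'\ot w'.
\]
The operator $(\phi_s^{-1}\ot\id)J(r,\CC)$ is obtained by pulling back the
action of $Y$ on $V_1$ by $\phi_s^{-1}$. This does not change the $\fl$-module
$V_1$, so it just replaces $y$ by $\phi_s^{-1}(y)$ in the last formula. Now
apply the well defined map $(y\ot y')v\mapsto\varepsilon(y')\,yv$ to
\eqref{cyc}. We obtain
\begin{equation}\label{linJ}
 (\phi_s^{-1}\ot\id)J(r,\CC)=\cC\,J(r,\CC),
\end{equation}
which is equivalent to \eqref{lin}. This proves (b).

\subsection{Closed formula for abelian $\fl$}

For $s\ne0$ define $\kappa_s:Y\to Y$ and $\Xi(s)\in Y\hot Y^*$ by
\[
 \kappa_s(y)=\Lambda_s^{-1}\big(1\ot\phi_sS(y)\big),\qquad
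 \Xi(s)=(\kappa_s\ot\id)\cC .
\]
Then $\kappa_s(1)=1$ and $\pi\kappa_s=\varepsilon$, and $\kappa_s$ commutes with
$\ad\fl$. Formula \eqref{xi} becomes
$\xi^s_{N,W}(\nu\ot w)=\kappa_s(w_{(1)})\nu\ot w_{(0)}$. Viewing $\lambda$ as a
character of $U(\fl)$, we obtain from \eqref{jform}
\begin{equation}\label{closed}
\begin{gathered}
 \cF(r,\lambda)^{-1}=(\lambda\pi\ot\id\ot\id)\big(\Xi_{12,3}(r+c_1)\,\Xi_{12}(r)\big),\\
 \cF(r,0)^{-1}=\Xi(r+c_1).
\end{gathered}
\end{equation}
In the first line the three legs are $Y$, $V_1$, $V_2$, and $c_1$ is still the
level of $V_1$. The entries of $\Lambda_s^{-1}$ are polynomial in $s^{\pm1}$,
and $J-1$ is locally nilpotent. This proves (c), and completes the proof of
Theorem~\ref{main}.

We shall need the first terms. For a linear map $k:Y\to Y$ with $k(1)=1$, the
cyclic equation for the vectors $k(w_{(1)})\ot w_{(0)}$ reads
\begin{equation}\label{cyck}
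 (\phi_s^{-1}\ot\id)\Delta k(y)=(y_{(1)}\ot1)\,\Delta^\op k(y_{(2)}).
\end{equation}
The map $\kappa_s$ is one solution. For $y\in\fg$, \eqref{cyck} determines
$k(y)$ modulo $M_s(U(\fl))^\co$, which is $U(\fl)$ by Proposition~\ref{cofree}.

For $x\in\fl$ the tensor $[x\ot1,\Omega]$ lies in $\fm\ot\fm$. Put
\[
 \omega_x=\big((1-\sigma^{-1})^{-1}\ot\id\big)[x\ot1,\Omega].
\]
Its flip is $(\sigma^{-1}\ot\id)\omega_x$, so
$\omega_x-\frac12[x\ot1,\Omega]$ is symmetric. We can therefore add to $\hat x$
a $\sigma$-invariant element quadratic in $\fm$ to get an element $H_x$ with
$\Delta H_x=H_x\ot1+1\ot H_x+\omega_x$. It satisfies
$(\phi_s^{-1}\ot\id)\Delta H_x=\Delta^\op H_x-s\,x\ot1$. Hence every solution
of \eqref{cyck} satisfies, modulo $U(\fl)$,
\begin{equation}\label{first}
 k(x)\equiv-s^{-1}H_x\quad(x\in\fl),\qquad
 k(e)\equiv\sigma(1-\sigma)^{-1}e\quad(e\in\fm).
\end{equation}

\subsection{The quasi-Hopf structure}

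Let $\fl$ again be arbitrary. Restrict the levels to an additive monoid on
which $r+c$ is admissible, and put
$\cR(r,N)=\cF_{21}(r,N)\,\cR\,\cF_{12}(r,N)^{-1}$. Then
\begin{multline*}
 \cR_{12}(r+c_3,N\ot V_3)\,\cR_{13}(r,N)\,\cR_{23}(r+c_1,N\ot V_1)\\
 =\cR_{23}(r,N)\,\cR_{13}(r+c_2,N\ot V_2)\,\cR_{12}(r,N).
\end{multline*}
Indeed, let $\cF_{123}$ be either side of \eqref{new}. By naturality and the
Yang--Baxter equation for $\cR$, both sides above equal
$\cF_{321}\cR_{12}\cR_{13}\cR_{23}\cF_{123}^{-1}$.

For one-dimensional $N$, twisting $\DY$ by $\cF(r,N)$ gives a quasitriangular
quasi-Hopf structure with this $R$-matrix, coproduct $\cF\Delta\cF^{-1}$ and
associator
\[
 \Phi=\cF_{23}(r,N)\,\cF_{23}(r+c_1,N\ot V_1)^{-1}.
\]

\section{Twist to $\DY_r^{V6}$}

In this section $\fl$ is abelian, $r\ne0$, and the levels are zero.

\subsection{Universal form}

Drinfeld's series $\cR(z)=1+\Omega/z+\cdots\in(Y\ot Y)[[z^{-1}]]$ commutes with
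$\Delta(\fg)$ and satisfies \cite{Dr,GTW}
\[
 \cR_{12,3}(z)=\cR_{13}(z)\cR_{23}(z),\qquad
 (\tau_a\ot\tau_b)\cR(z)=\cR(z+a-b).
\]
By the first identity, $Y[z^{-1}]/(z^{-n})$ is a comodule on which $\cC$ acts
as $\cR(z)$. This is the evaluation of the second leg at the spectral parameter
$-z$ (compare \cite{We}). It sends $\cF(r,0)^{-1}$ to
$X(z)=(\kappa_r\ot\id)\cR(z)$.

The operator $D=\partial\ot\id-d/dz$ kills $\cR(z)$, and $\partial$ is a
coderivation commuting with $\phi_r$. So $DX$ solves the cyclic equation, as
$X$ does. By \eqref{xi} and \eqref{first},
\[
 DX=XA,\qquad A=(\pi\ot\id)DX=-\frac{\Omega_\fl}{rz}+O(z^{-2}).
\]
The coefficients of $A$ lie in $U(\fl)\ot Y$. They commute with $\Delta(\fl)$
and with $\fl\ot1$, hence with $1\ot\fl$ and $\Omega_\fl$. The equation
$dG/dz=AG$ thus has a formal solution
\[
 G(z)=\big(1+O(z^{-1})\big)z^{-\Omega_\fl/r}
\]
whose coefficients have the same properties.

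Put $\Psi=XG$. Then $D\Psi=0$, that is, $(\tau_a\ot\id)\Psi(z)=\Psi(z+a)$.
Since $\phi_r\ot\id$ fixes $G$, equation \eqref{linJ} becomes
\begin{equation}\label{diffuni}
 (\sigma^{-1}\ot\id)\Psi(z-r)=\cR(z)\Psi(z).
\end{equation}

\subsection{In representation}

Let $\fg=sl(2)$, $\sigma=\Ad(-1)^{h/2}$ and $r>0$, so that
$\Omega_\fl=\frac12h\ot h$. On $\CC^2\ot\CC^2$, $\cR(z)$ is the asymptotic
series of \eqref{Rrep} \cite{KT,AAFRR}. By \eqref{diff}, \eqref{asym} and
\eqref{diffuni}, the image of $\Psi$ and the expansion of $F^{-1}$ solve the
same difference equation and have the same leading term.

All the matrices involved have weight zero, so they commute with $h\ot h$.
Hence $F\Psi$ is a series $1+O(z^{-1})$ in integer powers of $z$. As
$\sigma^2=1$, it is invariant under $z\mapsto z-2r$, so it equals $1$.
Therefore, in the evaluation representations with parameters $u_1,u_2$,
\[
 \cF(r,0)\ \longmapsto\ G(-u_2)\,F(u_1-u_2),
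\]
where $F$ is expanded at $u_2\to-\infty$. The matrix $G$ is diagonal and
independent of $u_1$, and it cancels the non-integer power in \eqref{asym}.

Up to this gauge factor, the universal twist thus evaluates to the matrix $F$
of \cite{AAFRR}, which carries $R$ to $R_{V6}$. Conjugating $\sigma$ by a
constant matrix gives the eight-vertex form. As in \cite{AAFRR}, the comparison
is between evaluated matrices; we do not claim a presentation of the twisted
algebra by $RLL$ relations.

\section{Necessity of the dynamical shift}

We prove Theorem~\ref{nogo}. Write $J=\cF^{-1}=(k\ot\id)\cC$, with $k(1)=1$.
Take all three modules equal to $\YY$, of level zero. By hypothesis,
\begin{equation}\label{hyp}
 (\phi_r^{-1}\ot\id)J=\cC J,\qquad J_{12,3}\,J_{12}=J_{1,23}\,J',
\end{equation}
where $J'$ has its first leg in $U(\fl')$. Since $\YY$ is free over $Y$, these
identities hold with the first leg in $Y$ itself.

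\subsection{Uniqueness up to gauge}

Apply $\phi_r^{-1}$ to the first leg of the second identity. It fixes $J'$. By
\eqref{Crel} and \eqref{hyp},
\[
 (\phi_r^{-1}\ot\id\ot\id)(J_{12,3})\;\cC_{12}J_{12}
 =\cC_{13}\cC_{12}\,J_{12,3}J_{12}
 =\cC_{13}J_{21,3}\;\cC_{12}J_{12},
\]
where $J_{21,3}=(\Delta^\op\ot\id)J$. Cancel $\cC_{12}J_{12}$. Since $\YY$ is
free over $Y$ and contains the regular comodule, $k$ solves \eqref{cyck} with
$s=r$. By \eqref{xi},
\[
 k(y)=\kappa_r(y_{(1)})\,g(y_{(2)}),\qquad g=\pi k .
\]
Thus $J=\Xi(r)\cdot(g\ot\id)\cC$. As $g(1)=1$, the second factor is invertible
in $U(\fl)\hot Y^*$. This proves $\cF=G\,\cF(r,0)$.

\subsection{The obstruction}

Let $K$ be the span of $k(Y)U(\fl')$. We first show that
\begin{equation}\label{Kcap}
 K\cap U(\fl)=U(\fl').
\end{equation}
Suppose $\sum_ik(y^i)u_i\in U(\fl)$, with $u_i\in U(\fl')$ linearly
independent. Applying $\Lambda_r$ gives
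$\sum_ig(y^i_{(2)})u_i\ot y^i_{(1)}\in U(\fl)\ot1$. Let $p$ be the largest
degree of the $y^i$. Modulo $U(\fl)\ot Y_{p-1}$, this element is
$\sum_iu_i\ot y^i$, which is nonzero. So $p=0$, and \eqref{Kcap} follows.

The right side of the second identity in \eqref{hyp} maps $1\ot\YY\ot\YY$ into
$K\ot\YY\ot\YY$. Take $1\ot y$ as the vector in the third leg, and apply
$\varepsilon\ot\varepsilon$ to that leg. The left side then gives
\begin{equation}\label{star}
 \Delta(k(y))\,J(1\ot v)\in K\ot\YY\qquad(y\in Y,\ v\in\YY).
\end{equation}

With $v=1\ot1$ this says that $\Delta k(y)\in K\ot Y$. Take for $y$ a nonzero
$x\in\fl$, and use \eqref{first}. Apply to the second leg the linear forms which
vanish on $U(\fl)+\CC H_x$; their restrictions to $\fm$ are arbitrary. We find
that $K$ contains the first legs of $\omega_x$, which span $[x,\fg]$. Hence $K$
contains every weight space $\fg_\alpha$ of $\fl$ with $\alpha\ne0$.

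Let $e\in\fg_\alpha$ with $\alpha\ne0$. By \eqref{first} there is
$y\in\fg_\alpha$ with $k(y)=e+u$, $u\in U(\fl)$. As $e\in K$, \eqref{Kcap}
gives $u\in U(\fl')$. Since $J$ commutes with $\Delta(u)$, the vector
$\Delta(u)J(1\ot v)$ lies in $K\ot\YY$. So does $(1\ot e)J(1\ot v)$. By
\eqref{star}, so does $(e\ot1)J(1\ot v)$. Taking $v$ in the regular comodule,
we conclude that $e\,k(Y)\subset K$, and hence $eK\subset K$.

Choose $\sigma$-eigenvectors $e\in\fg_\alpha$ and $f\in\fg_{-\alpha}$ with
$(e,f)=1$. Then $[e,f]$ is the element of $\fl$ dual to $\alpha$. Since
$1\in K$, it lies in $K\cap\fl=\fl'$. The weights $\alpha$ span $\fl^*$,
because $\fg$ has no centre. Therefore $\fl'=\fl$.

Finally, at level zero \eqref{old} says that
$\cF_{12}\cF_{12,3}\cF_{1,23}^{-1}=\cF_{23}$. This is the hypothesis of the
theorem with $\fl'=0$, and it is impossible because $\fl\ne0$.\qed

\section{Twists of face type}\label{s:face}

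For non-abelian $\fl$, the nonzero rational values of $r$ are recovered by
using Verma modules. Let $\ft$ be a Cartan subalgebra of $\fl$, and let
$N_\lambda$ be the Verma module of $\fl$ with highest weight $\lambda\in\ft^*$.
Given $s\ne0$, call $\lambda$ \emph{generic for $s$} if
$(\lambda,\gamma)\notin\QQ+\QQ s$ for every nonzero $\gamma$ in the root lattice
of $\fl$.

For such $\lambda$, the map $\Lambda_{s,N_\lambda}$ is bijective. In
Lemma~\ref{sing} only the last step changes. The eigenvalues of $\Cas-\Cas_N$
on $\VV$ are now $2(\lambda,\gamma)+(\gamma,\gamma+2\rho_\fl)$, with $\gamma$ in
the root lattice and $\rho_\fl$ the Weyl vector. So \eqref{KK} forces
$\gamma=0$ and $p=0$. In Lemma~\ref{count}, choose the generators to be weight
vectors. Then $E_p$ and $T_p$ have the same $\ft$-character, and the count
applies to each finite-dimensional weight space.

Let $V$ be a $\DY$-module of level $c$ which is a sum of finite-dimensional
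simple $\fl$-modules, with weight spaces $V[\mu]$. Each $\lambda+\mu$ is again
generic, and $N_\lambda\ot V=\bigoplus_\mu N_{\lambda+\mu}\ot V[\mu]$ \cite{EV}.
By \eqref{xi}, the morphisms
\[
 M_{r+c}(N_{\lambda+\mu})\to M_r(N_\lambda)\ot V
\]
therefore correspond bijectively to the vectors of $V[\mu]$. Composing two such
morphisms defines an operator $J^{\rm face}(r,\lambda)$ on $V_1\ot V_2$. It is
the fusion operator of $\fl$ from \cite{EV}, followed by the action of
$J(r,N_\lambda)$ on highest weight vectors, so it is invertible. Associativity
of composition shows that its inverse satisfies
\[
 \cF^{\rm face}_{12}(r,\lambda)\,\cF^{\rm face}_{12,3}(r,\lambda)
 =\cF^{\rm face}_{23}(r+c_1,\lambda+h^{(1)})\,\cF^{\rm face}_{1,23}(r,\lambda).
\]
This holds for every $\fg$ and $\sigma$, whenever $r$, $r+c_1$ and $r+c_1+c_2$
are nonzero and $\lambda$ is generic for them.

\end{document}
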